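# Displacement statistics of interacting active dumbbells: an exact representation and Gaussian tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the steady state of $N$ repulsive self-propelled dumbbells in two dimensions, with inertia and flexible bonds, at any density and Péclet number. We prove that the displacement of a tagged molecule is the sum of a swim term, an average of exactly Gaussian variables, and a remainder controlled by the mean swim speed, uniformly in $N$. This gives conditions for the Gaussian and two-peak distributions seen in simulations. We also determine the far tails of the translational and rotational displacements at fixed $N$. They are Gaussian, with the variance of a free passive dumbbell, whatever the density and the activity. The exponential tails reported at high density are therefore a crossover.

## 1. Introduction

Active particles take energy from their environment and spend it on motion. Bacteria and catalytic colloids are familiar examples. Their steady states violate detailed balance and are not known explicitly once the particles interact. Reviews can be found in [1,2].

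The distribution of displacements is a basic probe of these states. For an isolated swimmer it is known in detail [3,4]. At finite density, analytic work has relied on closures such as mode-coupling theory [5]. A recent exact relation for active discs [6] concerns the second moment only. Exponential tails, often regarded as universal in crowded systems, have been derived in effective random-walk models [7,8].

Dumbbells are a simple model of elongated swimmers. Their mean-square displacements (MSD) were studied in [9–11]. Cugliandolo, Gonnella and Suma [12] measured the full distributions. They found Gaussians at short time-delays, two peaks at intermediate delays for strong activity and low density, and exponential wings at high density. For the interacting system these findings are numerical.

In this paper we prove two results for the interacting equations of motion. The first, Eq. (11), is a representation of the displacement with bounds that do not depend on the size of the system. The second, Eq. (12), gives the exact leading behaviour of the tails.

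The first result builds on the forward–backward martingale decomposition of Lyons and Zheng [13], which gives Gaussian bounds for reversible overdamped diffusions [14] (see also [15] for convex comparisons). We find a version with inertia that reproduces the free variance at every time-delay, and we carry it out of equilibrium. The remainder involves the irreversible velocity used in entropic bounds on currents [16]. As for the second result, Gaussian upper bounds for Langevin dynamics are known when the forces are bounded [17]. Here the forces are singular, the steady state is unknown, and the upper and lower bounds match.

Section 2 defines the model and constructs its steady state. Section 3 collects properties of a single dumbbell. Translations and rotations at finite density are treated in Sections 4 and 5, and Section 6 concludes.

## 2. The model

We use the model of [12]. Each molecule has a head and a tail bead of mass $m_{\rm d}$ and diameter $\sigma_{\rm d}$. The potential energy $U\ge0$ is the sum of a spring in each molecule and a repulsion between all pairs of beads,

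$$
V_{\rm fene}(r)=-\frac{kr_0^2}{2}\ln\Big(1-\frac{r^2}{r_0^2}\Big),\qquad
V_{\rm wca}(r)=4\epsilon\Big[\Big(\frac{\sigma_{\rm d}}r\Big)^{12}-\Big(\frac{\sigma_{\rm d}}r\Big)^{6}\Big]+\epsilon ,
\tag{1}
$$

with $V_{\rm wca}=0$ beyond $r_c=2^{1/6}\sigma_{\rm d}$. Each bead feels a force $F_{\rm act}$ along the molecular axis, a friction $\gamma$, and thermal noise at temperature $T>0$. The box is a periodic square of side $L>2(r_0+r_c)$. The control parameters are $\phi=N\pi\sigma_{\rm d}^2/(2L^2)$ and ${\rm Pe}=2\sigma_{\rm d}F_{\rm act}/(k_BT)$.

We make two technical assumptions.

– The cut-off at $r_c$ is rounded so that $V_{\rm wca}$ is smooth, non-negative and of range at most $r_c$. The choice of rounding plays no role.

– The ratio $L/r_0$ is transcendental. Because of the factor $\pi$ in $\phi$, this holds whenever $\phi$ and $r_0/\sigma_{\rm d}$ are rational.

Write the bead positions as $\mathbf c_i\pm\mathbf q_i$, and set $\hat{\mathbf n}_i=\mathbf q_i/|\mathbf q_i|=(\cos\theta_i,\sin\theta_i)$ and $\hat{\mathbf e}_i=(-\sin\theta_i,\cos\theta_i)$. We collect the $4N$ coordinates in $Q=(\mathbf c_i,\mathbf q_i)_i$ and define $V=\dot Q$, $z=(Q,V)$ and $\nu=(\hat{\mathbf n}_i,\mathbf 0)_i$. With

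$$
M=2m_{\rm d},\quad t_I=\frac{m_{\rm d}}\gamma,\quad v_{\rm act}=\frac{F_{\rm act}}\gamma,\quad v_T^2=\frac{k_BT}M,\quad b^2=\frac{2v_T^2}{t_I},
$$

the dynamic equations are

$$
dQ=V\,ds,\qquad dV=\Big[-\frac{\nabla U}{M}+\frac{v_{\rm act}\nu-V}{t_I}\Big]ds+b\,dW ,
\tag{2}
$$

where $W$ is a standard Brownian motion. Their generator $\mathcal L$ acts on the energy $H=M|V|^2/2+U$ as

$$
\mathcal LH=\frac M{t_I}\big(4Nv_T^2+v_{\rm act}\,\nu\cdot V-|V|^2\big).
\tag{3}
$$

This is bounded above and the sets $\{H\le{\rm const}\}$ are compact, so the singularities of $U$ are never reached. Below, $c$ and $C$ are positive constants that may depend on all parameters, including $N$.

### 2.1. The steady state

We show that there is a unique steady state, that its density $\rho$ is smooth and positive, and that

$$
\langle e^{\beta H}\rangle<\infty\qquad\text{for all }\beta<1/(k_BT).
\tag{4}
$$

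As in [18], we add a correction linear in $V$ to the energy. The specific difficulty here is that diverging spring tensions might balance diverging repulsions. We overcome it by constructing a smooth vector field $\xi(Q)$, bounded together with its derivatives, such that

$$
-\xi\cdot\nabla U\ge cU-C .
\tag{5}
$$

Take a point $Q^*$ of the compact closure of configuration space. Group coincident beads into clusters, and call a bond taut if its vector $\mathbf r_l$ has length $r_0$. We claim that the clusters can be given velocities $\mathbf d$ that shorten all taut bonds. This means $\mathbf r_l\cdot\Delta_l\mathbf d<0$, where $\Delta_l$ is the difference between the two ends of bond $l$.

Suppose not. Gordan's theorem of the alternative then gives tensions $\tau_l\ge0$, not all zero, with $\sum_l\tau_l\,\mathbf r_l\cdot\Delta_l\mathbf d=0$ for every $\mathbf d$. As in the energy argument of rigidity theory [19],

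$$
\sum_l\tau_l|\mathbf r_l+\Delta_l\mathbf d|^2=\sum_l\tau_l\big(r_0^2+|\Delta_l\mathbf d|^2\big)\ge r_0^2\sum_l\tau_l .
$$

Hence no displacement of the clusters makes all these bonds shorter than $r_0$. In units of $L$ this reads $r_0/L=\min_{\mathbf y}\max_l|\Delta_l\mathbf y+\mathbf p_l|$, where $\mathbf y$ denotes the cluster positions and the $\mathbf p_l\in\mathbb Z^2$ account for periodicity. By the Tarski–Seidenberg theorem a number defined in this way is algebraic, contrary to our assumption. The claim follows.

Near $Q^*$, assign to bead $j$ the vector $\xi_j=\mathbf d_j+\mathbf r_j-\mathbf r_j^*$, where $\mathbf d_j$ is the velocity of its cluster. The contributions to $-\xi\cdot\nabla U$ are as follows.

– A pair in the same cluster gives $-rV'_{\rm wca}\ge V_{\rm wca}-C$.

– A bond that is taut at $Q^*$ gives at least $cV'_{\rm fene}\ge cV_{\rm fene}-C$.

– All other terms of $U$ are bounded near $Q^*$, and so are their gradients.

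Thus (5) holds locally. It is linear in $\xi$, so a finite partition of unity makes it global.

Now set $H_\varepsilon=H-\varepsilon MV\cdot\xi$, with $0<\varepsilon\le1$. For $0<\beta<1/(k_BT)$, Eqs. (3) and (5) give

$$
\frac{\mathcal Le^{\beta H_\varepsilon}}{\beta e^{\beta H_\varepsilon}}\le-\Big[\frac M{t_I}(1-\beta k_BT)-C\varepsilon\Big]|V|^2-c\,\varepsilon U+C(1+|V|).
$$

For small $\varepsilon$ the right side tends to $-\infty$ as $H\to\infty$, so $\mathcal Le^{\beta H_\varepsilon}\le C-e^{\beta H_\varepsilon}$. This drift condition yields a steady state in which $e^{\beta H_\varepsilon}$ has finite mean [20]. Since $|H_\varepsilon-H|\le C\sqrt H$, Eq. (4) follows.

Every stationary density is smooth by Hörmander's theorem. By Bony's maximum principle [21], a zero of $\rho$ would propagate along all controlled trajectories. These connect any two phase-space points, because the noise acts on every velocity and configuration space is connected (bead coincidences have codimension two). Hence $\rho>0$. Distinct ergodic states would be mutually singular, so the steady state is unique. In particular, it is invariant under relabelling of the dumbbells.

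All averages below refer to this state, and $\|Z\|=\langle|Z|^2\rangle^{1/2}$.

## 3. Single dumbbell dynamics

Each coordinate of the centre of an isolated passive dumbbell is an integrated Ornstein–Uhlenbeck process. Its displacement over a time-delay $t$ is Gaussian, with variance

$$
\sigma_0^2(t)=\frac{k_BT}{\gamma}\big[t-t_I(1-e^{-t/t_I})\big].
\tag{6}
$$

Activity adds a ballistic regime between $t^*=2k_BT\gamma/F_{\rm act}^2$ and the reorientation time $t_a=\gamma\sigma_{\rm d}^2/(2k_BT)$ [9,10].

### 3.1. The weights for the single dumbbell

The free displacement can be reconstructed from any intermediate time $s\in[0,t]$, by integrating forwards to $t$ and backwards to $0$. The response functions of these two integrations are $h_+$ and $h_-$, where

$$
h_-(s)=t_I(1-e^{-s/t_I}),\quad h_+(s)=h_-(t-s),\quad h=h_++h_-,\quad \kappa=\frac{h_-}h,\quad j=\frac{2h_+h_-}{t_Ih}.
\tag{7}
$$

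The function $h$ is bounded away from zero. The function $\kappa$ increases from $0$ to $1$, so $\kappa'$ is a probability density on $[0,t]$. From $h_\pm'=\mp(1-h_\pm/t_I)$ one finds

$$
h\kappa'=1-j,\qquad \kappa h_+=(1-\kappa)h_-=\frac{t_Ij}2 ,
\tag{8}
$$

and in particular $0\le j\le1$. Moreover, for every $s$,

$$
v_T^2h(s)^2+b^2\!\int_s^th_+^2+b^2\!\int_0^sh_-^2=v_T^2\int_0^th=\sigma_0^2 .
\tag{9}
$$

Indeed, the left side is constant because $h'=(h_+-h_-)/t_I$. Its value at $s=0$ follows by integrating $(h_+^2)'=-2h_++2h_+^2/t_I$.

## 4. Translational motion at finite density

We tag dumbbell 1 and drop its label from $\mathbf c,\mathbf q,\hat{\mathbf n},\hat{\mathbf e}$ and $\theta$. A subscript 1 on a $4N$-vector selects its four components. The displacement, followed through the periodic boundaries, is

$$
X=(\Delta x,\Delta y,A)=\int_0^tEV_1\,ds,\qquad EV_1=(\dot{\mathbf c},\ \hat{\mathbf e}\cdot\dot{\mathbf q}).
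\tag{10}
$$

The $3\times4$ matrix $E(Q)$ has orthonormal rows. The rotational displacement $A=\frac12\int r\,d\theta$, with $r=2|\mathbf q|$, is the arc travelled by a bead around the centre. Define the mean swim speed $u$ and, for any constant $w$, the quantity $\delta_w$ by

$$
u=\langle\hat{\mathbf n}\cdot\dot{\mathbf c}\rangle,\qquad \delta_w^2=u(v_{\rm act}-u)+(u-w)^2 .
$$

The two results below hold for all $N$, $\phi$, Pe and $t>0$ under the assumptions of Section 2.

**Representation.** *For every $w$ there are random vectors $G_s$, $0\le s\le t$, each exactly Gaussian with mean zero and covariance $\sigma_0^2\mathbb 1$, such that*

$$
X=w\int_0^t(\hat{\mathbf n},0)\,ds+Y+R,\qquad Y=\int_0^t\kappa'(s)\,G_s\,ds,\qquad \|R\|\le t\,\delta_w .
\tag{11}
$$

**Tails.** *With all parameters fixed,*

$$
\lim_{a\to\infty}\frac{\ln{\rm Prob}(\Delta x>a)}{a^2}=\lim_{a\to\infty}\frac{\ln{\rm Prob}(A>a)}{a^2}=-\frac1{2\sigma_0^2(t)} .
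\tag{12}
$$

We prove (11) in Sections 4.1 and 4.2, and (12) in Sections 4.4 and 5.1.

### 4.1. The mean-square irreversible velocity

The irreversible velocity is $J=V+v_T^2\nabla_V\ln\rho$. It vanishes in equilibrium. To estimate it we first show that

$$
v_T^2\langle|\nabla_V\ln\rho|^2\rangle\le4N .
\tag{13}
$$

This is the usual entropy balance, which we justify by truncation. Let $\Psi(0)=\Psi'(0)=0$, with $\Psi''$ smooth, compactly supported in $(0,\infty)$, and $0\le\Psi''(y)\le1/y$. Let $\chi=\chi_0(H/\Lambda)$, where $\chi_0$ is a smooth cut-off equal to one near the origin. Multiplying the stationary Fokker–Planck equation by $\chi\Psi'(\rho)$ and integrating by parts gives

$$
v_T^2\int\chi\,\Psi''(\rho)|\nabla_V\rho|^2=4N\int\chi\,[\rho\Psi'(\rho)-\Psi(\rho)]+t_I\int\Psi(\rho)\,\mathcal L\chi .
$$

The bracket is at most $\rho$, and $0\le\Psi(\rho)\le C\rho$. As $\Lambda\to\infty$, $\mathcal L\chi$ stays bounded and tends to zero pointwise, so the last term vanishes. Letting $\Psi''(y)$ increase to $1/y$ proves (13).

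The energy balance $\langle\mathcal LH\rangle=0$ reads $\langle|V|^2\rangle=4Nv_T^2+Nuv_{\rm act}$. Integration by parts gives $\langle V\cdot\nabla_V\ln\rho\rangle=-4N$ and $\langle\nu\cdot J\rangle=Nu$. With (13) we obtain $\langle|J|^2\rangle\le Nuv_{\rm act}$. Since $|\nu|^2=N$ and all dumbbells are equivalent,

$$
\|J_1-w\nu_1\|^2\le uv_{\rm act}-2wu+w^2=\delta_w^2 .
\tag{14}
$$

The choice $w=u$ shows that $0\le u\le v_{\rm act}$. For athermal overdamped discs the corresponding relation is the known sum rule used in [6].

### 4.2. The representation of the displacement

We need two further ingredients: the noise of the time-reversed process, and a Gaussian substitute for the velocity.

*The reversed noise.* We follow the standard argument [22]. Let $f_1$ be smooth with compact support and $f_2$ bounded. Testing the backward Kolmogorov equation against $\rho f_1$ gives

$$
\frac d{ds}\langle f_1(z_0)f_2(z_s)\rangle=\langle(\hat{\mathcal L}f_1)(z_0)f_2(z_s)\rangle,\qquad \hat{\mathcal L}f=\rho^{-1}\mathcal L^\dagger(\rho f).
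$$

The reversed process is thus a diffusion with generator $\hat{\mathcal L}$. Its drift is minus that of (2), plus $b^2\nabla_V\ln\rho$. Equivalently, $\hat W_s=W_s+b\int_0^s\nabla_V\ln\rho\,ds'$, read backwards from any time, is a Brownian motion for the reversed process. By the definition of $J$,

$$
\frac{bt_I}2\,(dW-d\hat W)=(V-J)\,ds .
\tag{15}
$$

The interaction forces do not appear in this identity.

*The Gaussian velocity.* The Gaussian logarithmic Sobolev and Talagrand inequalities, together with Brenier's theorem, imply the following [23]. If $v$ has a smooth positive density $p$ with finite variance, and $\mu$ is a constant vector, there is a function $g(v)$, Gaussian with mean zero and covariance $v_T^2\mathbb 1$, such that

$$
\|v-\mu-g(v)\|\le\|v-\mu+v_T^2\nabla\ln p(v)\| .
$$

The map $g$ can be chosen to depend measurably on parameters. Apply this to the law of $V_1$ conditioned on all other variables, with $\mu=w\nu_1$. By (14) we get a function $g(z)$, with this Gaussian law and independent of $Q$, such that

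$$
\|V_1-w\nu_1-g\|\le\delta_w .
\tag{16}
$$

We now define

$$
G_s=h(s)\,E\,g(z_s)+b\int_s^th_+E\,dW_1-b\int_0^sh_-E\,d\hat W_1 .
\tag{17}
$$

The integrands are continuously differentiable in time. The integrals are therefore defined path by path, and agree with both the forward and the backward Itô integrals.

The rows of $E$ are orthonormal. By Lévy's theorem, $\int E\,dW_1$ run forwards from $s$ and $\int E\,d\hat W_1$ run backwards from $s$ are standard Brownian motions, conditionally on $z_s$. They are conditionally independent by the Markov property. Also, $Eg(z_s)$ is Gaussian with covariance $v_T^2\mathbb 1$. The three terms of (17) are thus independent Gaussians, and by (9) their variances add up to $\sigma_0^2$.

Average (17) with the weight $\kappa'$. At time $s$ the coefficient of $bE\,dW_1$ is $\kappa h_+$, and that of $-bE\,d\hat W_1$ is $(1-\kappa)h_-$. By (8) both equal $t_Ij/2$. Equation (15) then gives

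$$
Y=\int_0^tE\,\big[(1-j)\,g+j\,(V_1-J_1)\big]ds .
$$

Subtracting this and the swim term from (10) leaves

$$
R=\int_0^tE\,\big[(1-j)(V_1-w\nu_1-g)+j\,(J_1-w\nu_1)\big]ds .
\tag{18}
$$

Since $0\le j\le1$, Eqs. (14) and (16) give $\|R\|\le t\delta_w$. This proves (11).

### 4.3. The fluctuations of the centre of mass

Draw a time $S$ with density $\kappa'$, independently of the trajectory, and put $G=G_S$. Then $G$ is Gaussian with covariance $\sigma_0^2\mathbb 1$, and $Y$ is its conditional mean given the trajectory. This has three consequences, all uniform in $N$.

– *A Gaussian envelope.* By Jensen's inequality, $\langle f(Y)\rangle\le\langle f(G)\rangle$ for every convex $f$. Taking $f$ exponential and $w=u$, we get for all $a,a'>0$

$$
{\rm Prob}\big(|\Delta x|>ut+a+a'\big)\le2e^{-a^2/2\sigma_0^2}+\frac{t^2u(v_{\rm act}-u)}{a'^2}.
\tag{19}
$$

In the passive system $X=Y$. Interactions then cannot increase any convex average of $\Delta x$ above its free value, at any density or time-delay. The isolated dumbbell attains the bound. With $\sigma_x=\|\Delta x\|$, the passive non-Gaussian parameter obeys $\langle\Delta x^4\rangle/(3\sigma_x^4)-1\le(\sigma_0/\sigma_x)^4-1$.

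– *The MSD controls the shape.* Take $w=0$. Then $\langle\Delta x\,G_x\rangle=\langle\Delta x\,Y_x\rangle\ge\sigma_x^2-\sigma_xt\delta_0$. Let $d_2$ be the quadratic Wasserstein distance, that is, the least root-mean-square difference between variables with two given laws. Expanding $\|\Delta x/\sigma_x-G_x/\sigma_0\|^2$ gives

$$
d_2\Big(\frac{\Delta x}{\sigma_x},\,\mathcal N(0,1)\Big)^2\le2\Big(1-\frac{\sigma_x}{\sigma_0}+\frac{t\sqrt{uv_{\rm act}}}{\sigma_0}\Big).
\tag{20}
$$

The last term is small when $t$ and $t_I$ are both much shorter than $t^*$. In that range the distribution can depart appreciably from a Gaussian only if the MSD has fallen below its free value. This agrees with the link between sub-diffusion and non-Gaussianity noticed in [12].

– *Two peaks.* Suppose $u>0$, take $w=u$, and let $\bar{\mathbf n}=t^{-1}\int_0^t\hat{\mathbf n}\,ds$. By the triangle inequality,

$$
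\big\|\,|\Delta\mathbf c|-ut\,\big\|\le\omega\,ut,\qquad
\omega=\big\|1-|\bar{\mathbf n}|\big\|+\frac{\sqrt2\,\sigma_0}{ut}+\sqrt{\frac{v_{\rm act}}u-1}\,.
\tag{21}
$$

The three terms measure reorientation, thermal motion and collisions. When they are small, the displacements concentrate on a ring of radius $ut$.

Let $\Delta$ be the projection of $\Delta\mathbf c$ on a uniformly random axis. Its law is within $d_2$-distance $\omega ut/\sqrt2$ of the density $1/(\pi\sqrt{u^2t^2-\Delta^2})$. This extends the single-dumbbell estimate of [12] to finite density, with $v_{\rm act}$ replaced by $u$.

One can also certify that there is more than one peak. A symmetric unimodal variable is a uniform variable on $[-1,1]$ times an independent factor (Khinchin's theorem), so it obeys $\langle|\Delta|\rangle^2\le\frac34\langle\Delta^2\rangle$. On the other hand, minimising $\|\alpha|\Delta\mathbf c|-ut\|$ over $\alpha$ and using (21) gives

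$$
\frac{\langle|\Delta|\rangle^2}{\langle\Delta^2\rangle}=\frac8{\pi^2}\,\frac{\langle|\Delta\mathbf c|\rangle^2}{\langle|\Delta\mathbf c|^2\rangle}\ge\frac8{\pi^2}(1-\omega^2).
$$

The distribution is therefore not unimodal if $\omega^2<1-3\pi^2/32$. In the limit where the first two terms of $\omega$ vanish, $u>0.931\,v_{\rm act}$ is sufficient.

### 4.4. The tails of the distribution

We begin with the upper bound in (12). Fix $0<\beta'<\beta<1/(k_BT)$ and let $\alpha(s)=\beta(1-\kappa(s))$. By (3),

$$
e^{-\alpha H}(\partial_s+\mathcal L)\,e^{\alpha H}\le\alpha'H-\frac M{t_I}\alpha(1-\alpha k_BT)|V|^2+C(1+|V|).
$$

We have $\alpha'\le0$, $H\ge M|V|^2/2$ and $1-\alpha k_BT\ge\kappa$. Moreover, Eq. (8) gives $\kappa'+2\kappa(1-\kappa)/t_I=1/h$. The right side is therefore at most

$$
-\frac{\beta M|V|^2}{2h}+C(1+|V|)\le-\frac{\beta'M|V|^2}{2h}+C .
$$

It follows that $\exp[\alpha H+\frac{\beta'M}2\int_0^s|V|^2/h-Cs]$ is a supermartingale. The Cauchy–Schwarz inequality and (9) give $|X|^2\le(\sigma_0^2/v_T^2)\int_0^t|V|^2/h$. Hence, by (4),

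$$
\Big\langle\exp\Big(\beta'k_BT\,\frac{|X|^2}{2\sigma_0^2}\Big)\Big\rangle\le e^{Ct}\langle e^{\beta H}\rangle<\infty .
\tag{22}
$$

Since $\beta'k_BT$ can be taken arbitrarily close to one, Markov's inequality proves the upper bound for both $\Delta x$ and $A$.

For the lower bound we open a channel around the box. Consider the configurations in which the tagged centre is within a distance $\ell$ of the line $y=0$, while all other centres are further than $r_0+r_c+\ell$ from it. For small $\ell$ this open set is non-empty at any density, because the repulsion is finite at non-zero distance. In it the tagged dumbbell does not interact with the others.

Start at a time $-t_0$ in a small closed ball $B$ of phase space whose configurations lie in this set. The ball has positive probability since $\rho>0$. Consider the dynamics with the same noise but with the interaction between the tagged dumbbell and the rest removed.

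– The other dumbbells evolve autonomously. By the support theorem for diffusions, they stay outside the channel until time $t$ with probability bounded below.

– The vertical coordinate of the tagged centre is an integrated Ornstein–Uhlenbeck process under a bounded force that is independent of its own noise. By Girsanov's formula it stays in the channel with probability bounded below, whatever the history of $\hat{\mathbf n}$.

When both events occur the two dynamics coincide. The estimates hold conditionally on the initial point and on the horizontal and internal noises of the tagged dumbbell. Therefore

$$
{\rm Prob}(\Delta x>a)\ge c\,\inf_B{\rm Prob}_{\rm iso}(\Delta x>a),
\tag{23}
$$

and likewise for $A$ and $\Delta\theta$. Here "iso" denotes an isolated dumbbell started at time $-t_0$, and $c$ does not depend on $a$.

For the isolated dumbbell, $\Delta x$ is a bounded term plus a Gaussian integral $b\int_{-t_0}^tK\,dW_x$. Its kernel and variance are

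$$
K(s)=\int_{\max(s,0)}^te^{-(s'-s)/t_I}ds',\qquad
\sigma_1^2=b^2\!\int_{-t_0}^tK^2=\sigma_0^2-v_T^2h_+(0)^2e^{-2t_0/t_I}.
\tag{24}
$$

Thus $\liminf a^{-2}\ln{\rm Prob}(\Delta x>a)\ge-1/(2\sigma_1^2)$. Letting $t_0\to\infty$ proves (12) for translations.

## 5. Rotational motion at finite density

The swim term in (11) has no rotational component, so we may take $w=u$, which minimises $\delta_w$. With $\sigma_A=\|A\|$, the argument that led to (20) gives

$$
d_2\Big(\frac A{\sigma_A},\,\mathcal N(0,1)\Big)^2\le2\Big(1-\frac{\sigma_A}{\sigma_0}+\frac{t\sqrt{u(v_{\rm act}-u)}}{\sigma_0}\Big).
\tag{25}
$$

Equation (19) also holds for $A$, without the shift $ut$. Activity enters these bounds only through $u(v_{\rm act}-u)$. This product vanishes both for unhindered swimming and for arrested swimming, so rotations can exceed their passive envelope only between these limits. This is consistent with the non-monotonic density dependence found in [10].

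The bare angle follows $A$ closely when the bond is stiff. For any reference length $\bar r$, the difference $\bar r\Delta\theta/2-A$ is obtained from (10) on multiplying the last row of $E$ by $\bar r/r-1$. Make the same change in (17) and (18). The Itô isometry and (9) give $\|G_s\|=\|\bar r/r-1\|\,\sigma_0$, and the Cauchy–Schwarz inequality bounds the remainder. Hence

$$
\Big\langle\Big|\frac{\bar r}2\,\Delta\theta-A\Big|\Big\rangle\le\Big\|\frac{\bar r}r-1\Big\|\,(\sigma_0+t\delta_u).
\tag{26}
$$

### 5.1. The tails of the angular distribution

It remains to prove the lower bound for $A$ in (12). By (23) we may consider an isolated dumbbell, whose internal motion does not feel the active force. We spin it so that its bond stays almost fully stretched.

Put $q_0=r_0/2$, let $U_1$ be the internal potential, and define

$$
\zeta=\frac{|\mathbf q|^2}{q_0^2}<1,\qquad \lambda=\sqrt\zeta\ \hat{\mathbf e}\cdot\dot{\mathbf q},\qquad H_1=\frac{|\dot{\mathbf q}|^2}2+\frac{U_1}M,\qquad Z=\ln\frac{2H_1}{\lambda^2}.
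$$

The variable $\lambda$ is proportional to the angular momentum. Since $2H_1\ge|\dot{\mathbf q}|^2\ge\lambda^2/\zeta$, we have $Z\ge0$ and $\zeta\ge e^{-Z}$.

Add an acceleration $f(s)\sqrt\zeta\,\hat{\mathbf e}$, with $f\ge0$ deterministic. In this driven dynamics

$$
d\lambda=\Big(f\zeta-\frac\lambda{t_I}\Big)ds+b\sqrt\zeta\,\hat{\mathbf e}\cdot dW_q,\qquad
dH_1=\Big(f\lambda-\frac{|\dot{\mathbf q}|^2}{t_I}+b^2\Big)ds+b\,\dot{\mathbf q}\cdot dW_q .
$$

While $\lambda>0$, the drive contributes $f(\lambda/H_1-2\zeta/\lambda)\le0$ to the drift of $Z$. Friction contributes $(2-|\dot{\mathbf q}|^2/H_1)/t_I\le2(1-e^{-Z})/t_I\le2Z/t_I$. Including the Itô terms,

$$
dZ\le\Big(\frac{2Z}{t_I}+\frac{3b^2}{\lambda^2}\Big)ds+d\mathcal M ,
\tag{27}
$$

where $\mathcal M$ is a local martingale whose quadratic variation grows at rate at most $16b^2/\lambda^2$. These bounds do not depend on $f$.

Fix $\eta>0$. Choose $B$ around a state with $|\mathbf q|$ close to $q_0$ and a large tangential velocity, so that the initial value $\lambda_0$ is large and the initial $Z$ is small. By Doob's inequality, the noise term in $\lambda$ is bounded in probability, uniformly in $f$ and $\lambda_0$. With probability close to one, throughout $[-t_0,t]$,

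$$
\lambda(s)\ge\frac{\lambda_0}2e^{-(t+t_0)/t_I}+\int_{-t_0}^se^{-(s-s')/t_I}f\zeta\,ds' .
\tag{28}
$$

Apply the Doob and Gronwall inequalities to (27), stopped when (28) fails. For a suitable $B$, chosen independently of $f$, both (28) and $Z\le\eta$ hold throughout with probability at least $3/4$. On this event

$$
\min(A,\ q_0\Delta\theta)\ge\int_0^t\lambda\,ds>e^{-\eta}\int_{-t_0}^tKf\,ds .
$$

Choose $f=e^\eta a\,b^2K/\sigma_1^2$, so that the last expression equals $a$.

By Girsanov's formula, the undriven path measure has density $e^{-\mathcal I-\mathcal A/2}$ relative to the driven one. Here $\mathcal A=\int f^2\zeta/b^2\le e^{2\eta}a^2/\sigma_1^2$, and $\mathcal I$ is a stochastic integral with quadratic variation $\mathcal A$. Chebyshev's inequality gives $\mathcal I\le2e^\eta a/\sigma_1$ with probability at least $3/4$. Therefore

$$
{\rm Prob}_{\rm iso}\big(\min(A,q_0\Delta\theta)>a\big)\ge\frac12\exp\Big(-\frac{e^{2\eta}a^2}{2\sigma_1^2}-\frac{2e^\eta a}{\sigma_1}\Big).
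$$

Letting $a\to\infty$, then $\eta\to0$ and $t_0\to\infty$, completes the proof of (12).

The bare angle can also grow through compression of the bond. The repulsive core gives $|\mathbf q|^{-12}\le C(1+H)$, so $|\dot\theta|\le|\dot{\mathbf q}|/|\mathbf q|\le C(1+H)^{7/12}$. By Jensen's inequality, stationarity and (4), $\langle\exp(c|\Delta\theta|^{12/7})\rangle$ is finite for small $c$. With the lower bound above, as $a\to\infty$,

$$
\exp\Big[-(1+o(1))\frac{r_0^2a^2}{8\sigma_0^2}\Big]\le{\rm Prob}(\Delta\theta>a)\le Ce^{-ca^{12/7}} .
\tag{29}
$$

The tail of the bare angle thus also decays faster than any exponential.

## 6. Conclusions

We have obtained exact statements on the displacement distributions of interacting active dumbbells, without an expansion in density or activity. Homogeneity was not assumed, so they also apply under phase separation.

The representation (11) separates swimming from a part dominated by the free Gaussian, and bounds the rest through the mean swim speed. It gives sufficient conditions for the Gaussian and two-peak shapes observed in [12], uniformly in $N$.

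The far tails depend on neither density nor activity. By (12), the logarithm of the true tail divided by that of a Gaussian with the same MSD tends to $\sigma_x^2/\sigma_0^2$. The tail is thus heavier than that Gaussian when the MSD is below the free passive value, and lighter when it is above. The exponential wings fitted in [12] cannot be asymptotic, for translations or for rotations.

The results have limits. The speed $u$, the MSD and the reorientation term in (21) are measurable inputs that we do not compute. The bound on the remainder grows linearly with $t$, so it says little about the final diffusive regime of the active system. The Gaussian tail bound is uniform in $N$ in the passive case, but under activity we have proved (12) only at fixed $N$, and the crossover may lie beyond the range sampled in simulations. Its location as $N\to\infty$, a microscopic derivation of the intermediate exponential range, and the exact exponent in (29) remain open.
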